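\documentclass[10pt,a4paper]{article}
\usepackage[left=3.1cm,right=3.1cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{A short proof of strong solvability for a nonlinear stochastic Maxwell equation with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
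\maketitle

\begin{abstract}
\noindent
We give an elementary proof of L.~Hornung's existence and uniqueness theorem for strong solutions of a stochastic Maxwell equation with a Kerr-type nonlinearity and a retarded material law. The main estimate is It\^o's formula for the drift with its Stratonovich correction, in which the critical terms cancel by phase invariance. One Lipschitz approximation replaces the Galerkin schemes and all of the harmonic analysis. We also make explicit a regularity condition on the additive noise that the original proof uses, and show that the statement is false if it is dropped.
\end{abstract}

\section{Introduction}
Let $D\subset\R^3$ be a bounded domain or the whole space. The subject of this note is the equation
\begin{equation}\label{eq}
\begin{cases}
du=\big[Mu-F(u)+G\ast u+J\big]\,dt+\sum_{j=1}^N\big[b_j+iB_ju\big]\,d\beta_j,\\
u(0)=u_0
\end{cases}
\end{equation}
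for a field $u=(u_1,u_2)$ with values in $\C^3\times\C^3$ and $u_1\times\nu=0$ on $\partial D$, where
\[
Mu=\binom{\curl u_2}{-\curl u_1},\qquad F(u)=|u|^qu,\qquad (G\ast u)(t)=\int_0^tG(t-s)u(s)\,ds.
\]
It describes a randomly perturbed electromagnetic field in a weakly nonlinear dispersive medium; see \cite{RSY} and \cite{H}. The main result of Hornung \cite[Theorem 5.8]{H} says that for $q\in(1,2]$ and regular data there is a unique solution, and that it is strong in the sense that
\begin{equation}\label{strong}
Mu\in L^{\frac{q+2}{q+1}}(\Omega\times[0,T]\times D)^6+L^2(\Omega;L^\infty(0,T;L^2(D)^6)).
\end{equation}
Semigroup methods handle Lipschitz drifts (see e.g.\ \cite{CHJ}), but $F$ does not even map $D(M)$ into $L^2$. We know of no proof of the theorem other than Hornung's.

That proof first constructs weak solutions by a Galerkin scheme and adds the memory term by a fixed point argument. It then removes the multiplicative noise by the rescaling of Barbu and R\"ockner (see \cite{BR}), and bounds the drift of the rescaled equation in a second Galerkin scheme. Both parts need smoothing operators that commute with $M$ and are uniformly bounded on $L^p$. These come from generalized Gaussian bounds and spectral multiplier theorems for the Hodge Laplacian.

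From \cite{H} we keep the plan of estimating the whole drift instead of $Mu$, and the H\"older estimate that leads to $q\le2$. This plan is the stochastic form of the classical bound on $u'$ for monotone equations \cite{K}. Hornung reports that a direct estimate of $Mu-F(u)+J$ fails because of the second order term in It\^o's formula. Our observation is that it succeeds for
\[
\Lambda=Mu-F(u)+G\ast u+J+\tfrac12\textstyle\sum_jB_j^2u .
\]
The reason is the identity $F''(u)(iu,iu)=F'(u)u-F(u)$. Its first term completes the dissipative expression $-F'(u)\Lambda$, and its second term recombines with $Mu$ to $Mu-F(u)$.

A Galerkin projection would destroy this pointwise cancellation. We therefore replace $M$ by its Yosida approximation and $F$ by a phase invariant Lipschitz map. The estimate then uses only that $M$ is skew-adjoint and has bounded commutators with the $B_j$, so no $L^p$ theory of $M$ is needed. Since the bound on the drift comes first, the weak limit is an ordinary It\^o process in $L^2$, and no existence theory or It\^o formula for weak solutions is needed either.

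The other ingredients are known techniques, which we carry out in full. Yosida approximations replace Galerkin schemes for monotone stochastic equations in \cite{MS,MSS}. We identify the limit of the nonlinearity by the convex duality form of Minty's argument. For uniqueness we combine the rescaling with Steklov averages, which were applied to deterministic Maxwell equations in \cite{N,GN}.

Section 2 collects four elementary lemmas. Section 3 proves uniqueness. Section 4 proves existence and ends with the main result, Theorem \ref{main}. Section 5 compares our assumptions with those of \cite{H}. For $q=2$ ours are weaker. For $q<2$ we state the condition $Mb_j\in L^2$, which the proof in \cite{H} relies on but its list of assumptions omits. Proposition \ref{counter} shows that the theorem is false without it.

\section{Preliminaries}
Let $\beta_1,\dots,\beta_N$ be independent real Brownian motions with respect to a filtration $(\mathcal F_t)$ on $(\Omega,\mathfrak F,\PP)$ satisfying the usual conditions. We regard $\C^6$ as a real Euclidean space with $z\cdot w=\operatorname{Re}\sum_kz_k\overline{w_k}$, so that $iz\cdot w=-z\cdot iw$. All derivatives are real derivatives. For $q>1$ put
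\[
p=q+2,\qquad p'=\tfrac{q+2}{q+1},\qquad H=L^2(D)^6,\qquad V=H\cap L^p(D)^6,\qquad V'=H+L^{p'}(D)^6 .
\]
We write $\la v,w\ra=\int_Dv\cdot w\,dx$, $\|\cdot\|$ for the norm of $H$, $X^*(t)=\sup_{s\le t}\|X(s)\|$ and $Q=\Omega\times[0,T]\times D$. The space $L^2(\Omega;L^\infty(0,T;H))$ consists of the jointly measurable processes with $\E\esssup_t\|X(t)\|^2<\infty$. Constants $C$ never depend on the approximation parameter $\eps>0$.

\subsection{The Maxwell operator}
Let $D$ be a bounded Lipschitz domain or $\R^3$. Let $H(\curl)$ be the space of $L^2$ fields with curl in $L^2$, and $H(\curl,0)$ the closure of $C_c^\infty(D)^3$ in it. The latter consists of the fields with vanishing tangential trace \cite[Chapter I, \S2]{GR}. The curl operators on these two spaces are adjoint to each other, so $M$ is skew-adjoint on $D(M)=H(\curl,0)\times H(\curl)$. Our test functions form the separable Banach space $Y=D(M)\cap L^p(D)^6$.

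By the product rule, multiplication by a real $B\in W^{1,\infty}(D)$ is bounded on $D(M)$ and on $Y$, and
\begin{equation}\label{K}
[M,B]v=K_Bv:=\binom{\nabla B\times v_2}{-\nabla B\times v_1}.
\end{equation}
Here $K_B$ is a bounded, real, symmetric matrix function. In particular $iK_Bv\cdot v=0$.

For $w\in V$ and $z\in V'$ we write $Mw=z$ if
\begin{equation}\label{weakM}
\la w,M\phi\ra=-\la z,\phi\ra\qquad\text{for all }\phi\in Y.
\end{equation}
This includes the identity $Mw=z$ for distributions and the boundary condition $w_1\times\nu=0$. The next lemma is the only place where the shape of $D$ matters. Its proof is the classical density argument by translation and mollification (compare \cite{GR,EG}).

\begin{Lemma}\label{green}
If $w\in V$ and $Mw=z\in V'$, then $\la z,w\ra=0$.
\end{Lemma}
\begin{proof}
Extend $w_1$ and $z_2$ by zero. Taking $\phi=(0,\phi_2)$ with $\phi_2\in C_c^\infty(\R^3)^3$ in \eqref{weakM} gives $\curl w_1=-z_2$ on $\R^3$. We claim that there are $\psi_n\in C_c^\infty(D)^3$ with
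\[
\psi_n\to w_1\ \text{ in }L^2\cap L^p,\qquad \curl\psi_n\to-z_2\ \text{ in }L^2+L^{p'}.
\]
For $D=\R^3$, cut off and mollify. For bounded Lipschitz $D$, choose a finite smooth partition of unity $(\chi_l)$ near $\overline D$ and vectors $\xi_l$ such that $(\overline D\cap\supp\chi_l)+\delta\xi_l\subset D$ for all small $\delta>0$. Translate $\chi_lw_1$ by $\delta\xi_l$, mollify on a scale small enough to keep the support in $D$, and sum over $l$. Translation and mollification commute with $\curl$ and tend strongly to the identity in both spaces, so the claim follows as $\delta\to0$.

Now $\phi=(\psi_n,0)$ in \eqref{weakM} gives $\la w_2,\curl\psi_n\ra=\la z_1,\psi_n\ra$. In the limit, $-\la w_2,z_2\ra=\la z_1,w_1\ra$.
\end{proof}

Let $R_\eps=(I-\eps M)^{-1}$, and let $M_\eps=MR_\eps=\eps^{-1}(R_\eps-I)$ be the Yosida approximation of $M$.

\begin{Lemma}\label{yosida}
We have $\la M_\eps v,v\ra\le0$ for $v\in H$. For $\phi\in D(M)$ we have $\|M_\eps\phi\|\le\|M\phi\|$, and $M_\eps^*\phi\to-M\phi$ as $\eps\to0$. For real $B\in W^{1,\infty}(D)$ we have $\|[M_\eps,B]\|_{B(H)}\le\|K_B\|_{B(H)}$.
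\end{Lemma}
\begin{proof}
Since $M$ is skew-adjoint, $R_\eps$ and $R_\eps^*=(I+\eps M)^{-1}$ are contractions that commute with $M$ and tend strongly to $I$. This gives the first three claims. The last follows from $[M_\eps,B]=\eps^{-1}[R_\eps,B]=R_\eps K_BR_\eps$.
\end{proof}

\subsection{The truncated nonlinearity}
For $z\in\C^6$ define
\[
\rho_\eps(z)=\frac{|z|}{1+\eps|z|}\le\min\{|z|,\eps^{-1}\},\qquad F_\eps(z)=\rho_\eps(z)^qz .
\]

\begin{Lemma}\label{trunc}
The map $F_\eps$ is of class $C^2$ and has the following properties.
\begin{itemize}
\item[a)] $F_\eps'(z)v\cdot v\ge0$ and $|F_\eps'(z)|+|z|\,|F_\eps''(z)|\le C\rho_\eps(z)^q$. In particular, $F_\eps$ is monotone and Lipschitz, and $|F_\eps''(z)|\le C\rho_\eps(z)^{q-1}$.
\item[b)] $F_\eps'(z)(iz)=iF_\eps(z)$ and $F_\eps''(z)(iz,iz)=F_\eps'(z)z-F_\eps(z)$.
\item[c)] $\rho_\eps(z)^p\le F_\eps(z)\cdot z$ and $|F_\eps(z)|^{p'}\le F_\eps(z)\cdot z$.
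\end{itemize}
\end{Lemma}
\begin{proof}
The function $g(\tau)=\tau^q(1+\eps\tau)^{-q}$ satisfies $0\le\tau g'\le qg$ and $\tau^2|g''|\le q(q+1)g$. For $\tau=|z|>0$ we have $F_\eps'(z)v=gv+\tau^{-1}g'\,(z\cdot v)z$ and $|F_\eps''(z)|\le4g'+\tau|g''|$. This proves a). Since $q>1$, both derivatives tend to $0$ at the origin, so $F_\eps\in C^2$.

For b), differentiate $F_\eps(e^{i\alpha}z)=e^{i\alpha}F_\eps(z)$ once and twice at $\alpha=0$. For c), use $F_\eps(z)\cdot z=\rho_\eps(z)^q|z|^2=|F_\eps(z)|\,|z|$ together with $\rho_\eps(z)\le|z|$ and $|F_\eps(z)|^{1/(q+1)}\le|z|$.
\end{proof}
As the pointwise limit of the $F_\eps$, the map $F$ is monotone too.

\subsection{It\^o processes}
By an \emph{It\^o process} we mean an $H$-valued process with $dX=a\,dt+\sum_j\sigma_j\,d\beta_j$, where $X(0)\in L^2(\Omega,\mathcal F_0;H)$ and $a,\sigma_j\in L^2(Q)^6$ are progressively measurable. Such a process lies in $L^2(\Omega;C([0,T];H))$ and satisfies
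\begin{equation}\label{ito}
d\|X\|^2=\Big[2\la a,X\ra+\sum_j\|\sigma_j\|^2\Big]dt+2\sum_j\la\sigma_j,X\ra\,d\beta_j ;
\end{equation}
see \cite[Chapter 4]{DZ}. We also have $(\int_0^t\sigma_j\,d\beta_j)(x)=\int_0^t\sigma_j(x)\,d\beta_j$ in $L^2(\Omega\times D)^6$. This is clear for elementary integrands and extends by the It\^o isometry. Hence the finite dimensional It\^o formula applies at almost every $x\in D$. It shows that $F_\eps(X)$ is an It\^o process with
\begin{equation}\label{itoF}
dF_\eps(X)=\Big[F_\eps'(X)a+\tfrac12\sum_jF_\eps''(X)(\sigma_j,\sigma_j)\Big]dt+\sum_jF_\eps'(X)\sigma_j\,d\beta_j ,
\end{equation}
provided that $F_\eps''(X)(\sigma_j,\sigma_j)\in L^2(Q)^6$ for all $j$.

\begin{Lemma}\label{gronwall}
Let $X$ be an It\^o process and let $e,f\ge0$ be measurable processes with
\[
2\la a,X\ra+e\le C_0(X^*)^2+f,\qquad \sum_j\|\sigma_j\|^2\le C_0(X^*)^2+f .
\]
Then $\E X^*(T)^2+\E\int_0^Te\,dt\le C\big(\E\|X(0)\|^2+\E\int_0^Tf\,dt\big)$, where $C$ depends only on $C_0$ and $T$.
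\end{Lemma}
\begin{proof}
Put $I(t)=\E\int_0^t(C_0(X^*)^2+f)\,ds$. By the Burkholder--Davis--Gundy inequality, the expected supremum over $[0,t]$ of the martingale in \eqref{ito} is at most
\[
C\,\E\Big[X^*(t)\Big(\int_0^t\sum_j\|\sigma_j\|^2ds\Big)^{1/2}\Big]\le\tfrac12\E X^*(t)^2+CI(t).
\]
Thus $\E X^*(t)^2\le2\E\|X(0)\|^2+CI(t)$, and Gronwall's lemma bounds $\E X^*(T)^2$. Taking expectations in \eqref{ito} then bounds $\E\int_0^Te\,dt$.
\end{proof}

\section{Uniqueness of a weak solution}
We use the solution concepts of \cite{H}.

\begin{Definition}
An adapted process $u\in L^2(\Omega;C([0,T];H))\cap L^p(Q)^6$ with $u(0)=u_0$ is a \emph{weak solution} of \eqref{eq} if
\[
d\la u,\phi\ra=\big[-\la u,M\phi\ra+\la-F(u)+G\ast u+J,\phi\ra\big]dt+\sum_j\la b_j+iB_ju,\phi\ra\,d\beta_j
\]
for all $\phi\in Y$. It is a \emph{strong solution} if moreover \eqref{strong} holds, with $Mu$ defined by \eqref{weakM}.
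\end{Definition}

The following assumptions are in force in this section and the next.
\begin{itemize}
\item[{[A1]}] $q\in(1,2]$, and $D$ is a bounded Lipschitz domain or $\R^3$.
\item[{[A2]}] $u_0\in L^2(\Omega;D(M))\cap L^{2(q+1)}(\Omega\times D)^6$ is $\mathcal F_0$-measurable.
\item[{[A3]}] $G\in L^\infty(\Omega;W^{1,1}(0,T;B(H)))$, and $G(\cdot)v$ is adapted for each $v\in H$.
\item[{[A4]}] $J\in L^2(\Omega;W^{1,2}(0,T;H))$ is adapted.
\item[{[A5]}] $b_j\in L^2(\Omega\times[0,T];D(M))\cap L^\ell(Q)^6$ is progressively measurable, where $\ell=\frac{2(q+2)}{2-q}$ for $q<2$ and $\ell=\infty$ for $q=2$.
\item[{[A6]}] $B_j\in W^{1,\infty}(D)$ is real valued.
\end{itemize}
We set
\[
c=\tfrac12\sum_jB_j^2,\qquad \theta(t)=\sum_jB_j\beta_j(t),\qquad \lambda=1+\|c\|_{L^\infty}+\esssup_\Omega\|G\|_{L^1(0,T;B(H))}.
\]
The next lemma disposes of the linear terms, both here and in the existence proof.

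\begin{Lemma}\label{weight}
For almost every $\omega$ the following holds. If $w\in C([0,T];H)$ and $m\in L^1(0,T)$ satisfy
\begin{equation}\label{energy}
\tfrac12\|w(t)\|^2=\int_0^t\big(m+\la G\ast w+cw,w\ra\big)\,ds,\qquad t\in[0,T],
\end{equation}
then $\int_0^Te^{-2\lambda t}\|w\|^2\,dt\le\int_0^Te^{-2\lambda t}m\,dt$.
\end{Lemma}
\begin{proof}
By the product rule,
\[
0\le\tfrac12e^{-2\lambda T}\|w(T)\|^2=\int_0^Te^{-2\lambda t}\big(m+\la G\ast w+(c-\lambda)w,w\ra\big)\,dt.
\]
Young's convolution inequality gives $\|e^{-\lambda t}(G\ast w)\|_{L^2(0,T;H)}\le\|G\|_{L^1}\|e^{-\lambda t}w\|_{L^2(0,T;H)}$. The claim now follows from the choice of $\lambda$.
\end{proof}

\begin{Proposition}\label{unique}
Any two weak solutions $u,v$ of \eqref{eq} are indistinguishable.
\end{Proposition}
\begin{proof}
Put $w=u-v$ and $g=F(v)-F(u)+G\ast w$. For $\phi\in Y$, the process $\psi=e^{i\theta}\phi$ satisfies $d\psi=-c\psi\,dt+\sum_jiB_j\psi\,d\beta_j$. It\^o's product rule gives
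\[
d\la w,\psi\ra=\big[-\la w,M\psi\ra+\la g+cw,\psi\ra\big]dt,
\]
because the martingale terms $\la iB_jw,\psi\ra+\la w,iB_j\psi\ra$ vanish and the covariation is $2\la cw,\psi\ra\,dt$. To justify the product rule, note that it reduces to the scalar one if $\psi$ is a polynomial in $\beta_1,\dots,\beta_N$ with coefficients in $Y$. It extends to our $\psi$ because the Taylor series of $\xi\mapsto e^{i\sum_j\xi_jB_j}\phi$ converges in $C^2_{\rm loc}(\R^N;Y)$.

Since $M\psi=e^{i\theta}(M\phi+iK_\theta\phi)$, the process $y=e^{-i\theta}w$ satisfies
\begin{equation}\label{path}
\la y(t),\phi\ra=\int_0^t\big(-\la y,M\phi\ra+\la k,\phi\ra\big)\,ds,\qquad k=iK_\theta y+e^{-i\theta}(g+cw).
\end{equation}
As $Y$ is separable, we may fix $\omega$ outside a null set such that \eqref{path} holds for all $t$ and $\phi$, $y\in C([0,T];H)\cap L^p(0,T;V)$ and $k\in L^{p'}(0,T;V')$.

Let $y_\delta(t)=\delta^{-1}\int_t^{t+\delta}y\,ds\in V$ and define $k_\delta$ likewise. Then $y_\delta\in C^1([0,T-\delta];H)$, and \eqref{path} says that $My_\delta=y_\delta'-k_\delta$ in the sense of \eqref{weakM}. Lemma \ref{green} yields $\la y_\delta',y_\delta\ra=\la k_\delta,y_\delta\ra$. We integrate over $[0,t]$ with $t<T$ and let $\delta\to0$. The averages converge in the spaces just named, so
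\[
\tfrac12\|w(t)\|^2=\tfrac12\|y(t)\|^2=\int_0^t\la k,y\ra\,ds=\int_0^t\la g+cw,w\ra\,ds .
\]
By continuity this also holds for $t=T$. It is \eqref{energy} with $m=-\la F(u)-F(v),u-v\ra\le0$, and Lemma \ref{weight} gives $w=0$.
\end{proof}

\section{Existence of a strong solution}
We approximate \eqref{eq} by
\begin{equation}\label{approx}
du_\eps=\big[Z_\eps+G\ast u_\eps+J\big]dt+\sum_j\big[b_j+iB_ju_\eps\big]d\beta_j,\qquad Z_\eps:=M_\eps u_\eps-F_\eps(u_\eps),
\end{equation}
with $u_\eps(0)=u_0$. The maps $M_\eps$, $F_\eps$ and $iB_j$ are globally Lipschitz on $H$, and $\|(G\ast v)(t)\|\le Cv^*(t)$. Picard iteration therefore yields an It\^o process $u_\eps$ that solves \eqref{approx} on $[0,T]$. Since $M_\eps$ is dissipative, Lemma \ref{gronwall} applies with $e=2\la F_\eps(u_\eps),u_\eps\ra$ and $f=\|J\|^2+2\sum_j\|b_j\|^2$. Together with Lemma \ref{trunc}\,c) it gives
\begin{equation}\label{first}
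\E u_\eps^*(T)^2+\|\rho_\eps(u_\eps)\|_{L^p(Q)}^p+\|F_\eps(u_\eps)\|_{L^{p'}(Q)}^{p'}\le C.
\end{equation}
The next estimate is the heart of the proof.

\begin{Proposition}\label{key}
We have $\E Z_\eps^*(T)^2\le C$.
\end{Proposition}
\begin{proof}
We abbreviate $u=u_\eps$, $Z=Z_\eps$, $\rho=\rho_\eps(u_\eps)$ and put
\[
\eta=cu+G\ast u+J,\qquad \Lambda=Z+\eta,\qquad \sigma_j=b_j+iB_ju,
\]
so that $du=(\Lambda-cu)\,dt+\sum_j\sigma_j\,d\beta_j$.

The terms that couple $F_\eps$ to the additive noise are controlled by
\[
\gamma=\sum_j\big(\rho^q|b_j|+|b_j|^{q+1}\big).
\]
We have $\frac qp+\frac1\ell=\frac12$ and $2\le2(q+1)\le\ell$. Hence $\|\gamma\|_{L^2(Q)}\le C$ by H\"older's inequality, \eqref{first} and [A5]. Since the $B_j$ are real, Lemma \ref{trunc}\,b) gives
\begin{equation}\label{gauge}
F_\eps'(u)\sigma_j=iB_jF_\eps(u)+F_\eps'(u)b_j,\qquad
\tfrac12\sum_jF_\eps''(u)(\sigma_j,\sigma_j)=F_\eps'(u)(cu)-cF_\eps(u)+r,
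\end{equation}
where $r=\sum_j\big(\frac12F_\eps''(u)(b_j,b_j)+B_jF_\eps''(u)(b_j,iu)\big)$. Lemma \ref{trunc}\,a) and the inequality $\rho^{q-1}|b_j|^2\le\rho^q|b_j|+|b_j|^{q+1}$ show that
\begin{equation}\label{rest}
|r|+|F_\eps'(u)b_j|\le C\gamma .
\end{equation}
In the same way, $|F_\eps''(u)(\sigma_j,\sigma_j)|\le C(\gamma+\eps^{-q}|u|)\in L^2(Q)$. We may therefore use \eqref{itoF}. By \eqref{gauge}, the term $F_\eps'(u)(cu)$ cancels, and the differentials of $F_\eps(u)$ and $M_\eps u$ have the same form:
\begin{align*}
dF_\eps(u)&=\big[F_\eps'(u)\Lambda-cF_\eps(u)+r\big]dt+\sum_j\big[iB_jF_\eps(u)+F_\eps'(u)b_j\big]d\beta_j,\\
dM_\eps u&=\big[M_\eps\Lambda-cM_\eps u-[M_\eps,c]u\big]dt+\sum_j\big[iB_jM_\eps u+M_\eps b_j+i[M_\eps,B_j]u\big]d\beta_j .
\end{align*}
We subtract the first line from the second and add $d\eta$. Using $(G\ast u)'=G(0)u+G'\ast u$, we obtain
\begin{equation}\label{Lambda}
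d\Lambda=\big[M_\eps\Lambda-F_\eps'(u)\Lambda+a\big]dt+\sum_j\pi_j\,d\beta_j
\end{equation}
with
\begin{align*}
a&=-cZ-[M_\eps,c]u-r+c(\Lambda-cu)+G(0)u+G'\ast u+J',\\
\pi_j&=iB_jZ+M_\eps b_j+i[M_\eps,B_j]u-F_\eps'(u)b_j+c\sigma_j .
\end{align*}
By Lemmas \ref{yosida} and \ref{trunc}\,a), $\la M_\eps\Lambda-F_\eps'(u)\Lambda,\Lambda\ra\le0$. From $Z=\Lambda-\eta$, Lemma \ref{yosida}, \eqref{rest} and [A3] we get $\|a\|^2+\sum_j\|\pi_j\|^2\le C(\|\Lambda\|^2+f)$, where
\[
f=(u^*)^2+\|\gamma\|^2+\|J\|^2+\|J'\|^2+\sum_j\big(\|b_j\|^2+\|Mb_j\|^2\big),\qquad \E\int_0^Tf\,dt\le C .
\]
Moreover, $\|\Lambda(0)\|\le\|Mu_0\|+\||u_0|^{q+1}\|+\|cu_0\|+\|J(0)\|$, and the right-hand side is in $L^2(\Omega)$. Lemma \ref{gronwall} now gives $\E\Lambda^*(T)^2\le C$. Since $\E\eta^*(T)^2\le C$ by \eqref{first} and [A4], the claim follows.
\end{proof}

It remains to let $\eps\to0$.

\begin{Theorem}\label{main}
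Assume {\rm[A1]--[A6]}. Then \eqref{eq} has a strong solution
\[
u\in L^2(\Omega;C([0,T];H))\cap L^{q+2}(Q)^6,\qquad Mu\in L^{\frac{q+2}{q+1}}(Q)^6+L^2(\Omega;L^\infty(0,T;H)),
\]
and it is unique among all weak solutions. More precisely, $Mu-F(u)\in L^2(\Omega;L^\infty(0,T;H))$.
\end{Theorem}
\begin{proof}
Uniqueness is Proposition \ref{unique}. Put $v_\eps=u_\eps/(1+\eps|u_\eps|)$. Then $|v_\eps|=\rho_\eps(u_\eps)$ and $\|u_\eps-v_\eps\|_{L^1(Q)}\le\eps\|u_\eps\|_{L^2(Q)}^2\to0$. By \eqref{first} and Proposition \ref{key}, along a sequence $\eps\to0$ we have
\[
u_\eps\rightharpoonup u,\ \ Z_\eps\rightharpoonup Z\ \text{ in }L^2(Q)^6,\qquad v_\eps\rightharpoonup u\ \text{ in }L^p(Q)^6,\qquad F_\eps(u_\eps)\rightharpoonup\Phi\ \text{ in }L^{p'}(Q)^6,
\]
with progressively measurable limits. Closed balls of $L^2(\Omega;L^\infty(0,T;H))$ are convex, and closed in $L^2(Q)^6$ by Fatou's lemma. Thus they are weakly closed, and $Z\in L^2(\Omega;L^\infty(0,T;H))$.

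Every term in the integrated form of \eqref{approx} is a continuous affine function of $(u_\eps,Z_\eps)$ in $L^2(Q)^6$, hence weakly continuous. After modification on a null set, $u$ is therefore an It\^o process with $u(0)=u_0$ and
\begin{equation}\label{limit}
du=\big[Z+G\ast u+J\big]dt+\sum_j\big[b_j+iB_ju\big]d\beta_j .
\end{equation}
In particular $u\in L^2(\Omega;C([0,T];H))$.

For $\phi\in Y$ we have $\la Z_\eps+F_\eps(u_\eps),\phi\ra=\la u_\eps,M_\eps^*\phi\ra$. We pass to the weak limit in $L^1(\Omega\times[0,T])$, using Lemma \ref{yosida}. Since $Y$ is separable, we find for almost all $(\omega,t)$ that
\begin{equation}\label{Mu}
Mu=Z+\Phi,\qquad\text{and hence}\qquad \la Z+\Phi,u\ra=0
\end{equation}
by Lemma \ref{green}. In view of \eqref{limit} and \eqref{Mu}, we only have to show that $\Phi=F(u)$.

Let $d\mu=e^{-2\lambda t}\,d\PP\,dt\,dx$ on $Q$. The difference $w=u_\eps-u$ is an It\^o process with $w(0)=0$ and noise coefficients $iB_jw$. By \eqref{ito} it satisfies \eqref{energy} with $m=\la Z_\eps-Z,w\ra$. Lemma \ref{weight} gives $\int(Z_\eps-Z)\cdot(u_\eps-u)\,d\mu\ge0$. Since $M_\eps$ is dissipative, it follows that
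\[
\int F_\eps(u_\eps)\cdot u_\eps\,d\mu\le-\int Z_\eps\cdot u_\eps\,d\mu\le-\int\big(Z_\eps\cdot u+Z\cdot(u_\eps-u)\big)\,d\mu .
\]
The right-hand side tends to $-\int Z\cdot u\,d\mu$, which equals $\int\Phi\cdot u\,d\mu$ by \eqref{Mu}. By Lemma \ref{trunc}\,c), the left-hand side is at least $\int\big(\frac1p|v_\eps|^p+\frac1{p'}|F_\eps(u_\eps)|^{p'}\big)d\mu$. Weak lower semicontinuity of the norms gives
\[
\int\Big(\frac{|u|^p}{p}+\frac{|\Phi|^{p'}}{p'}-\Phi\cdot u\Big)\,d\mu\le0 .
\]
By Young's inequality the integrand is nonnegative, and it vanishes only where $\Phi=|u|^{p-2}u$. Hence $\Phi=F(u)$ almost everywhere.
\end{proof}

\section{Remarks and discussion}
Nothing in this section is needed for the proof of Theorem \ref{main}. We first compare [A1]--[A6] with the assumptions [M1]--[M6] of \cite{H}.

Conditions [A1]--[A4] and [A6] are [M1]--[M4] and [M6], with Lipschitz domains in place of $C^1$ domains. We have spelled out two conventions of \cite{H}. The initial value lies in $L^2(\Omega;H)$, as the conclusion requires. The $B_j$ are real, as the identity $|e^{i\theta}|=1$ in \cite[Proposition 5.2]{H} requires. Condition [M5] asks for adapted $b_j\in L^2(\Omega;W^{1,2}(0,T;H))\cap L^\ell(Q)^6$, whereas we need no regularity in time. It remains to discuss our condition $b_j\in L^2(\Omega\times[0,T];D(M))$. Put $\widetilde b_j=e^{-i\theta}b_j$.

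For $q=2$ this condition follows from [M5], which in that case also demands $P_n\widetilde b_j=\widetilde b_j$ for an orthogonal projection $P_n$ such that $MP_n$ is bounded. Indeed, let $b$ be adapted with paths in $W^{1,2}(0,T;H)$, and let $(I-P_n)e^{-i\theta}b=0$. The martingale part $-i\sum_l\int(I-P_n)e^{-i\theta}B_lb\,d\beta_l$ of this process vanishes, so each $B_lb$ has the same properties as $b$. By induction, $(I-P_n)e^{-i\theta}\theta^kb=0$ for all $k\ge0$. Summing the series of $e^{i\theta}$ gives $b=P_nb$, and so $\|Mb\|\le\|MP_n\|_{B(H)}\|b\|$.

For $q<2$, [M5] contains no spatial regularity. However, the proof of \cite[Proposition 5.5]{H} uses that $M\widetilde b_j$ and $\beta_l\widetilde b_j$ lie in $L^2(Q)^6$. These two properties imply our condition, because $Mb_j=e^{i\theta}(M\widetilde b_j+iK_\theta\widetilde b_j)$. The omission cannot be repaired by another proof, since the data in the next proposition satisfy [M1]--[M6] as printed.

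\begin{Proposition}\label{counter}
Let $q\in(1,2)$ and $N=1$, and let $u_0$, $G$, $J$ and $B_1$ vanish. There is a bounded, compactly supported field $b_1=b(x)$ for which \eqref{eq} has no strong solution.
\end{Proposition}
\begin{proof}
Fix a real $\chi\in C_c^\infty(D)\setminus\{0\}$, and let $e_1,e_2,e_3$ be the standard basis of $\R^3$. Put
\[
\psi_k=k^{-1}\sin(kx_1)\chi\,(e_2,0),\qquad \phi_k=M\psi_k=-\cos(kx_1)\chi\,(0,e_3)+O(k^{-1}).
\]
Then $\|\psi_k\|_V\le C/k$, $\|\phi_k\|_V\le C$ and $k^{1/2}\|\phi_k\|_{L^1}\to\infty$. By the uniform boundedness principle there is a bounded $b$, supported in $\supp\chi$, with $\sup_kk^{1/2}|\la b,\phi_k\ra|=\infty$.

Suppose that $u$ is a strong solution. Then $Mu$ and $F(u)$ lie in $L^1(\Omega\times[0,T];V')$, and $\la u,\phi_k\ra=-\la Mu,\psi_k\ra$. For $\delta=1/k\le T/2$ and almost all $(\omega,t)\in\Omega\times[0,T/2]$, the equation gives
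\[
\la b,\phi_k\ra\big(\beta_1(t+\delta)-\beta_1(t)\big)=\la Mu(t)-Mu(t+\delta),\psi_k\ra-\int_t^{t+\delta}\la Mu-F(u),\phi_k\ra\,ds .
\]
Taking norms in $L^1(\Omega\times[0,T/2])$ yields $k^{-1/2}|\la b,\phi_k\ra|\le C/k$. This contradicts the choice of $b$.
\end{proof}

The restriction $q\le2$ was used only to bound $\gamma$. If all $b_j$ vanish, Theorem \ref{main} therefore holds for every $q>1$. This recovers the extension noted in \cite[Section 6]{H}.

Finally, variable material coefficients are left open in \cite[Section 6]{H}, because the required Gaussian bounds were not available. Our proof covers them. Let $\kappa:D\to\C^{6\times6}$ be measurable, bounded, Hermitian and uniformly positive definite. Replace $Mu-F(u)$ in \eqref{eq} by $\kappa^{-1}(Mu-F(u))$, and write the weak formulation for $\la\kappa u,\phi\ra$. Three changes are needed.
\begin{itemize}
\item[i)] Use the scalar product $\la\kappa\,\cdot,\cdot\ra$ in \eqref{ito}, in Lemmas \ref{gronwall} and \ref{weight}, and in the definition of $\lambda$. Multiplication by $iB_j$ is still skew-symmetric.
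\item[ii)] In Proposition \ref{unique}, apply the product rule to $\la\kappa w,\psi\ra$. This leads to $My_\delta=\kappa y_\delta'-k_\delta$, with a factor $\kappa$ in front of $G\ast w+cw$ in $k$.
\item[iii)] Replace $Z_\eps$ and $Z$ by $\kappa^{-1}Z_\eps$ and $\kappa^{-1}Z$ in the drifts of \eqref{approx} and \eqref{limit}, and put $\Lambda=\kappa^{-1}Z+\eta$. The formulas for $dF_\eps(u)$ and $dM_\eps u$ do not change. The leading term of \eqref{Lambda} becomes $\kappa^{-1}(M_\eps-F_\eps'(u))\Lambda$, which is dissipative for the new scalar product.
\end{itemize}
Since $\kappa$ is never commuted with $M$, it needs no regularity.

\end{document}
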